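\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}[1]{E\left[#1\right]}
\newcommand{\Eq}[1]{E\left[#1\,\middle|\,\vq\right]}
\newcommand{\ind}[1]{\mathbb{I}_{\{#1\}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dto}{\downarrow}
\newcommand{\smax}{S_{\max}}
\newcommand{\amax}{A_{\max}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\vq}{\boldsymbol{q}}
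\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vone}{\boldsymbol{1}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\qp}{\vq_{\perp}}

\title{Heavy-Traffic Analysis of MaxWeight from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hurtado-Lange and Maguluri showed that, in a generalized switch operating under MaxWeight with Complete Resource Pooling, the scaled steady-state queue lengths converge in heavy-traffic to an exponential random variable times a fixed vector. We give a short, self-contained proof. Comparing MaxWeight with one other schedule gives an inequality that both implies State Space Collapse and controls all the service capacity that is lost. A computation with characteristic functions then gives the limit. No exponential moments are needed, and the theorem extends to arrivals with uniformly integrable squares. The argument also applies to load balancing systems, where an example shows that the collapse hypothesis in the original statement must be strengthened.

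\medskip\noindent\textbf{Key words:} Heavy-traffic analysis, Generalized switch, MaxWeight, State Space Collapse
\end{abstract}

\section{Introduction}

The stationary distribution of a system of interacting queues can rarely be computed, but it often has a simple limit as the arrival rates approach the boundary of the capacity region. When only one capacity constraint becomes tight, the system satisfies the Complete Resource Pooling (CRP) condition. Under a good control algorithm the vector of queue lengths then stays close to a line, which is called State Space Collapse (SSC), and its position along the line behaves like a single server queue.

For the generalized switch under MaxWeight, this picture is made precise by the main theorem of \citet[Theorem~3]{HLM}: the scaled steady-state queue lengths converge to an exponential multiple of the normal vector of the tight constraint. Their proof has several separate parts. It imports SSC from \citet{ES}, who derive it from the exponential bound of \citet{Hajek}. It shows that a moment generating function (MGF) exists. It controls unused service through an exponential identity and repeated use of H\"older's inequality. Finally, it controls schedules that miss the tight constraint through an argument about angles and a second estimate of \citet{ES}.

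In this paper we obtain everything we need about MaxWeight from one inequality. Let $w$ be the position of the queue length vector $\vq$ along the line, let $\qp$ be its perpendicular component, and let $\vd$ be the vector of departures. Let $L\geq 0$ be the capacity lost in a time slot, whether to an empty queue or to a poor schedule. For a suitable comparison schedule $\vx$, the definition of MaxWeight gives
\[
wL+\ip{\qp}{\vx-\vd}\leq \text{constant}.
\]
If we drop the first term and take expectations, this says that $\qp$ drifts toward zero, which gives SSC. If we instead bound the second term, it says that capacity is lost only when $w$ is at most of order $1+\|\qp\|$. These two facts suffice to compute the limiting characteristic function of the scaled $w$.

The primary contribution is this proof. It consists of three elementary lemmas (Section~\ref{sec:method}) and the three steps of Section~\ref{sec:proof}, and it quotes no result from queueing theory. We keep the full generality of the original theorem, including random channel states, correlated arrivals and normal vectors with zero entries. There are two secondary contributions. We remove the assumption of bounded arrivals, which \citet{HLM} left for future work. We also prove their load balancing theorem under a stronger SSC hypothesis, and we show that it is false under the original one (Section~\ref{sec:lb}).

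\subsection{Notation}

Vectors are bold, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the Euclidean inner product and norm, and $\vone$ is the all-ones vector. We write $\conv$ for the convex hull, $\ind{\cdot}$ for an indicator, $\ii$ for the imaginary unit and $\Rightarrow$ for convergence in distribution. The letter $K$ stands for finite constants that do not depend on the heavy-traffic parameter $\epsilon$ and may change from line to line. An exponential random variable with mean zero is the constant zero.

\section{Related Work}

\citet{Kingman} used characteristic functions to obtain the exponential limit of the single server queue. MaxWeight is due to \citet{TE}, and \citet{Stolyar} introduced the generalized switch and found its diffusion limit. \citet{ES} worked directly in steady-state and obtained the limiting moments. From them we take the formulation of SSC as a moment bound on $\|\qp\|$, and the idea of comparing MaxWeight with a point of the capacity region that is displaced in the direction of $\qp$.

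\citet{HLM} replaced polynomial test functions by an exponential one, and remarked that characteristic functions would avoid the question of existence of the MGF. The tutorial of \citet{VJHM} discusses this choice and surveys later developments. The closest simplification that we know is due to \citet{ZS}. They use Stein's method, which also gives a rate of convergence, and for load balancing they identify the product of total queue length and unused service as the term that must vanish. Their analysis of MaxWeight is for a fixed channel and independent arrivals. It needs gradient bounds for the Stein equation, and it still rests on the SSC theorem and the drift estimates of \citet{ES}.

Our three lemmas use known techniques. Lemma~\ref{lem:transform} is the transform computation of \citet{Kingman} and \citet{HLM}, with all lost capacity kept in one variable as in work decomposition laws \citep{BG,SGH}. Lemma~\ref{lem:drift} is a standard drift bound \citep{GZ}, and Lemma~\ref{lem:ssc} is a routine use of a polynomial test function. What we believe to be new is the use of the single inequality \eqref{eq:key} for SSC, unused service and the choice of schedule at once.

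\section{The method}\label{sec:method}

We first describe a model that contains both of our applications. We then give one lemma for the motion along the line and two for the motion perpendicular to it.

\subsection{A general queueing model}\label{sec:model}

There are $n$ queues and time is slotted. In a slot that starts with queue lengths $\vq$, queue $i$ receives $a_i\leq\amax$ jobs and is offered $s_i\leq\smax$ units of service. All these quantities are nonnegative integers. The departures $\vd$, the unused service $\vu$ and the next state $\vq^+$ are
\[
d_i=\min\{s_i,\,q_i+a_i\},\qquad \vu=\vs-\vd,\qquad \vq^+=\vq+\va-\vd .
\]
Since $u_i>0$ forces $q_i<\smax$, we have
\begin{equation}\label{eq:qu}
\ip{\vq}{\vu}\leq n\smax^2 .
\end{equation}
The law of $(\va,\vs)$ depends on the past only through $\vq$, so the queue lengths form a Markov chain.

We study a family of such chains indexed by $\epsilon>0$, with $\amax$ and $\smax$ fixed, and we omit $\epsilon$ from the notation. Throughout, $\vq$ has a stationary distribution, so that $\vq^+$ has the same law as $\vq$. This includes the case where $\vq$ is the limit in distribution of the queue length process. Given a unit vector $\vc\geq\vzero$, we write
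\[
\qp=\vq-\ip{\vc}{\vq}\vc,\qquad Z=\|\qp\|,\qquad Z^+=\|\qp^+\| .
\]

\subsection{A single server queue with lost capacity}

In the next lemma, $w$ is a workload, $X$ is the input minus the available capacity, and $L$ is the capacity that is lost. We allow $L$ to depend on $w$ and $X$ in any way.

\begin{lemma}\label{lem:transform}
For each $\epsilon$, let $w\geq0$, $X$ and $L$ be random variables such that $X$ is independent of $w$, and $w+X+L$ has the same law as $w$. Assume that $|X|\leq K$, $0\leq L\leq K$, $\E{X}=-\epsilon$ and $\operatorname{Var}[X]\to\sigma^2$ as $\epsilon\dto0$. Then $\E{L}=\epsilon$. If also
\begin{equation}\label{eq:cond}
\E{w^2\ind{L>0}}=o(1/\epsilon),
\end{equation}
then $\epsilon w$ converges in distribution to an exponential random variable with mean $\sigma^2/2$.
\end{lemma}

\begin{proof}
For real $\tau$, independence and the equality in law give
\[
\E{e^{\ii\tau w}}\left(1-\E{e^{\ii\tau X}}\right)
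=\E{e^{\ii\tau(w+X+L)}-e^{\ii\tau(w+X)}}
=\ii\tau\,\E{\int_0^L e^{\ii\tau(w+X+y)}\,dy}.
\]
Dividing by $\ii\tau$ and letting $\tau\to0$ gives $\E{L}=-\E{X}=\epsilon$.

Now fix $\theta\neq0$, take $\tau=\theta\epsilon$ and divide by $\ii\tau\epsilon$. Since $1-\E{e^{\ii\tau X}}=\ii\tau\epsilon+\tau^2\E{X^2}/2+O(|\tau|^3)$, we get
\begin{equation}\label{eq:cf}
\E{e^{\ii\theta\epsilon w}}\left(1-\frac{\ii\theta\sigma^2}{2}+o(1)\right)
=\frac1\epsilon\,\E{\int_0^L e^{\ii\theta\epsilon(w+X+y)}\,dy}.
\end{equation}
Because $|e^{\ii z}-1|\leq|z|$, the right side differs from $\E{L}/\epsilon=1$ by at most
\begin{equation}\label{eq:error}
|\theta|\,\E{L(w+|X|+L)}\leq|\theta|\left(\E{wL}+K\epsilon\right).
\end{equation}
We have $\E{L^2}\leq K\epsilon$, so the Cauchy--Schwarz inequality and \eqref{eq:cond} give $\E{wL}\to0$. Hence $\E{e^{\ii\theta\epsilon w}}\to(1-\ii\theta\sigma^2/2)^{-1}$, and L\'evy's continuity theorem applies.
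\end{proof}

For the single server queue, take $w=q$, $X=a-s$ and $L=u$. Then $w<\smax$ whenever $L>0$, and Lemma~\ref{lem:transform} is Kingman's theorem.

\subsection{State Space Collapse from a cubic test function}

\begin{lemma}\label{lem:drift}
Let $V,f,g$ be nonnegative functions with $\Eq{V(\vq^+)-V(\vq)}\leq f(\vq)-g(\vq)$. Then $\E{g(\vq)}\leq\E{f(\vq)}$.
\end{lemma}

\begin{proof}
The bounded random variable $\min\{V(\vq^+),m\}-\min\{V(\vq),m\}$ has mean zero and is at most $(V(\vq^+)-V(\vq))\ind{V(\vq)<m}$. Therefore $\E{g(\vq)\ind{V(\vq)<m}}\leq\E{f(\vq)}$. Let $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:ssc}
Suppose that, for some $\delta>0$ that does not depend on $\epsilon$,
\begin{equation}\label{eq:restore}
\Eq{\ip{\qp}{\va-\vd}}\leq K-\delta Z .
\end{equation}
Then $\E{Z^2}$ is bounded uniformly in $\epsilon$.
\end{lemma}

\begin{proof}
The function $\|\vy\|^3$ has gradient $3\|\vy\|\vy$, and its Hessian has operator norm $6\|\vy\|$. The increment $\qp^+-\qp$ is the projection of $\va-\vd$, so its norm is at most $D=\sqrt n\max\{\amax,\smax\}$. By Taylor's theorem,
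\begin{equation}\label{eq:cubic}
(Z^+)^3-Z^3\leq 3Z\ip{\qp}{\va-\vd}+3D^2(Z+D).
\end{equation}
By \eqref{eq:restore}, the conditional expectation of the right side is at most $K(1+Z)-3\delta Z^2$, and hence at most $K-\delta Z^2$ with a larger $K$. Apply Lemma~\ref{lem:drift} with $V=Z^3$.
\end{proof}

\section{Generalized switch}

\subsection{Generalized switch model}

In each slot a channel state $T$ is drawn from a finite set, and it equals $t$ with probability $\psi_t>0$. In state $t$ the feasible service vectors form a finite set $\cS^{(t)}$. MaxWeight chooses
\[
\vs\in\operatorname*{arg\,max}_{\vx\in\cS^{(T)}}\ip{\vq}{\vx},
\]
with ties broken at random. The channel states and the arrival vectors are two independent i.i.d.\ sequences, and the entries of $\va$ may be correlated.

The capacity region is the polytope $\cC=\sum_t\psi_t\conv\cS^{(t)}$. Fix a facet $\cF=\{\vx\in\cC:\ip{\vc}{\vx}=b\}$ with outer unit normal $\vc\geq\vzero$, and a point $\vr$ in the relative interior of $\cF$. This is the CRP condition. Since $\cF$ has dimension $n-1$, there is $\delta>0$ such that
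\begin{equation}\label{eq:crp}
\vr+\vy\in\cF\qquad\text{whenever }\ip{\vc}{\vy}=0\text{ and }\|\vy\|\leq\delta .
\end{equation}
In the system indexed by $\epsilon$, the vector $\va$ has mean $\vr-\epsilon\vc$ and covariance matrix $\Sigma^{(\epsilon)}$. The capacity available in direction $\vc$ in a slot is
\[
B=\max_{\vx\in\cS^{(T)}}\ip{\vc}{\vx},
\]
and we denote its variance by $\sigma_B^2$.

\subsection{The heavy-traffic limit}

The following is Theorem~3 of \citet{HLM}.

\begin{theorem}\label{thm:switch}
Consider the generalized switches above in steady-state, and assume that $\Sigma^{(\epsilon)}\to\Sigma$. Then $\epsilon\vq\Rightarrow\Upsilon\vc$ as $\epsilon\dto0$, where $\Upsilon$ is exponential with mean
\[
\frac12\left(\sum_{i=1}^n\sum_{j=1}^n c_ic_j\Sigma_{ij}+\sigma_B^2\right).
\]
\end{theorem}

With only one channel state we have $\sigma_B^2=0$. This case covers ad hoc wireless networks and input-queued switches with one saturated port. In Appendix~\ref{app:moments} we prove the following extension.

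\begin{proposition}\label{prop:moments}
Theorem~\ref{thm:switch} remains true if, instead of $a_i\leq\amax$, we assume that $\|\va\|^2$ is uniformly integrable over $\epsilon$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:switch}}\label{sec:proof}

Define
\[
w=\ip{\vc}{\vq},\qquad X=\ip{\vc}{\va}-B,\qquad L=B-\ip{\vc}{\vd}.
\]
Then $\ip{\vc}{\vq^+}=w+X+L$. Also $L\geq0$, because $\ip{\vc}{\vd}\leq\ip{\vc}{\vs}\leq B$.

\paragraph{Step 1. Compare MaxWeight with a schedule on the facet.}
Fix the value of $\vq$. Let $\ve=\qp/Z$, with $\ve=\vzero$ if $Z=0$. By \eqref{eq:crp}, the point $\vr+\delta\ve$ lies in $\cF$, so it can be written as $\sum_t\psi_t\vx^{(t)}$ with $\vx^{(t)}\in\conv\cS^{(t)}$. This point maximizes $\ip{\vc}{\cdot}$ over $\cC$, so each $\vx^{(t)}$ maximizes $\ip{\vc}{\cdot}$ over $\conv\cS^{(t)}$. Thus $\vx=\vx^{(T)}$ satisfies
\[
\ip{\vc}{\vx}=B,\qquad \Eq{\vx}=\vr+\delta\ve,
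\]
and in particular $\E{B}=b$.

MaxWeight gives $\ip{\vq}{\vx-\vs}\leq0$. Adding \eqref{eq:qu} and splitting $\vq=w\vc+\qp$, we obtain
\begin{equation}\label{eq:key}
\boxed{\;wL+\ip{\qp}{\vx-\vd}=\ip{\vq}{\vx-\vd}\leq n\smax^2 .\;}
\end{equation}

\paragraph{Step 2. State Space Collapse.}
We have $\Eq{\va-\vx}=-\epsilon\vc-\delta\ve$, and therefore $\Eq{\ip{\qp}{\va-\vx}}=-\delta Z$. Adding \eqref{eq:key} and dropping $wL\geq0$ gives
\begin{equation}\label{eq:restore-mw}
\Eq{\ip{\qp}{\va-\vd}}\leq n\smax^2-\delta Z .
\end{equation}
By Lemma~\ref{lem:ssc}, $\E{Z^2}\leq K$.

\paragraph{Step 3. Bound the lost capacity and take the heavy-traffic limit.}
Both $\vx$ and $\vd$ lie in $[0,\smax]^n$, so \eqref{eq:key} also gives $wL\leq K(1+Z)$. Since $B$ and $\vd$ take finitely many values, the positive values of $L$ are bounded below by some $\gamma>0$ that does not depend on $\epsilon$. Hence
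\begin{equation}\label{eq:boundary}
w\leq K(1+Z)\qquad\text{whenever }L>0 .
\end{equation}
By Step 2, $\E{w^2\ind{L>0}}\leq K$, so \eqref{eq:cond} holds. The variable $X$ is bounded and independent of $\vq$. Its mean is $(b-\epsilon)-b=-\epsilon$, and its variance is $\sum_{i,j}c_ic_j\Sigma^{(\epsilon)}_{ij}+\sigma_B^2$. Lemma~\ref{lem:transform} gives $\epsilon w\Rightarrow\Upsilon$. Finally, $\epsilon Z\to0$ in mean square, so $\epsilon\vq=\epsilon w\vc+\epsilon\qp\Rightarrow\Upsilon\vc$. \qed

\begin{remark}
Inequality \eqref{eq:key} also shows that a steady-state exists. It gives
\[
\Eq{\|\vq^+\|^2-\|\vq\|^2}\leq 2\Eq{\ip{\vq}{\va-\vx}}+K=K-2\epsilon w-2\delta Z .
\]
Since $\|\vq\|\leq w+Z$, this is at most $-1$ outside a finite set, and Foster's criterion applies.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:switch} uses integer values only to obtain \eqref{eq:boundary}, which holds for real-valued arrivals and schedules as well. Indeed, $L=(B-\ip{\vc}{\vs})+\ip{\vc}{\vu}$. The first term takes finitely many values, so if it is positive we argue as in Step 3. If the second term is positive, then $q_i<\smax$ for some $i$ with $c_i>0$, and $c_iw=q_i-q_{\perp i}\leq\smax+Z$.
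\end{remark}

\section{Load balancing systems}\label{sec:lb}

\subsection{Load balancing model}

The service vectors are now i.i.d., with possibly correlated entries. Let $\mu_i=\E{s_i}>0$ and $\mu_\Sigma=\sum_i\mu_i$. An independent i.i.d.\ stream brings $a\leq\amax$ jobs per slot, where $\E{a}=\mu_\Sigma-\epsilon$ and $\operatorname{Var}[a]\to\sigma_a^2$. The routing policy observes $\vq$ and picks the queue that receives these jobs. Join the Shortest Queue (JSQ) picks a shortest queue, and power-of-two choices picks the shorter of two uniformly sampled queues. We take $\vc=\vone/\sqrt n$.

\subsection{The heavy-traffic limit}

\begin{theorem}\label{thm:lb}
Consider the load balancing systems above in steady-state, and assume that $\E{Z^2}=o(1/\epsilon)$. Then $\epsilon\vq\Rightarrow\widetilde\Upsilon\vone$ as $\epsilon\dto0$, where $\widetilde\Upsilon$ is exponential with mean $\frac1{2n}\big(\sigma_a^2+\sum_{i,j}\operatorname{Cov}[s_i,s_j]\big)$.
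\end{theorem}

\begin{corollary}\label{cor:lb}
The conclusion of Theorem~\ref{thm:lb} holds under JSQ, and under power-of-two choices when the servers are identical.
\end{corollary}

Theorem~2 of \citet{HLM} states the same conclusion under the assumptions that $\E{Z^2}=o(1/\epsilon^2)$ and that the MGF exists. The next result, proved in Appendix~\ref{app:example}, shows that those assumptions are not sufficient and that the order $o(1/\epsilon)$ cannot be relaxed to $O(1/\epsilon)$. Their results for JSQ and power-of-two choices are Corollary~\ref{cor:lb}, and are not affected.

\begin{proposition}\label{prop:example}
There is a family of load balancing systems with $n=2$, and a routing policy that does not depend on $\epsilon$, with the following properties. For each $\epsilon\in(0,\mu_\Sigma)$ the chain is positive recurrent and $\E{e^{\epsilon(q_1+q_2)/4}}<\infty$. Moreover, $\E{Z^2}=O(1/\epsilon)$, but the limit in distribution of $\epsilon(q_1+q_2)$ is not exponential.
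\end{proposition}

\subsection{Proofs of Theorem \ref{thm:lb} and Corollary \ref{cor:lb}}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Apply Lemma~\ref{lem:transform} with $w=\sum_iq_i$, $X=a-\sum_is_i$ and $L=\sum_iu_i$. If $L>0$, then $q_i<\smax$ for some $i$, so $w/n=q_i-q_{\perp i}\leq\smax+Z$. This gives \eqref{eq:cond}. To conclude, write $\epsilon\vq=(\epsilon w/n)\vone+\epsilon\qp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lb}]
We verify \eqref{eq:restore} for small $\epsilon$. Let $\vy=\qp$ and $y_*=\min_iy_i$. Since $\ip{\vy}{\vu}\leq\ip{\vq}{\vu}\leq n\smax^2$, it suffices to bound $\Eq{\ip{\vy}{\va-\vs}}$. Note that $\sum_i(y_i-y_*)\geq\|\vy-y_*\vone\|\geq Z$. Under JSQ,
\begin{equation}\label{eq:jsq}
\Eq{\ip{\vy}{\va-\vs}}=-\sum_i\mu_i(y_i-y_*)-\epsilon y_*\leq-\big(\min_i\mu_i-\epsilon\big)Z .
\end{equation}
Under power-of-two choices, let $I$ and $J$ be the sampled queues. Each is uniform, the entries of $\vy$ sum to zero, and the rates $\mu_i$ are equal. Therefore
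\[
\Eq{\ip{\vy}{\va-\vs}}=-\frac{\mu_\Sigma-\epsilon}{2}\,\Eq{|y_I-y_J|}\leq-\frac{\mu_\Sigma-\epsilon}{n^2}\sum_i(y_i-y_*)\leq-\frac{\mu_\Sigma-\epsilon}{n^2}\,Z .
\]
In both cases Lemma~\ref{lem:ssc} gives $\E{Z^2}\leq K$.
\end{proof}

\section{Conclusion and future work}

Under the CRP condition, one comparison of MaxWeight with a schedule on the facet shows both that the queue lengths stay near a line and that capacity is lost only near the origin. The exponential limit follows from these two facts. We have proved convergence in distribution, and have not pursued rates or convergence of moments. It would be interesting to know whether a similar comparison shortens the analysis when several capacity constraints are tight.

\appendix

\section{Proof of Proposition \ref{prop:moments}}\label{app:moments}

Inequalities \eqref{eq:key}, \eqref{eq:restore-mw} and \eqref{eq:boundary} do not use $\amax$. We replace Lemma~\ref{lem:ssc} by a proof that $Z$ is uniformly integrable.

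Let $D=\|\va\|+\sqrt n\,\smax$, so that $D^2$ is uniformly integrable. Let $V=\max\{Z-m,0\}^2$, which is the squared distance from $\qp$ to the ball of radius $m$ around the origin. If $\vp$ is the point of that ball closest to $\qp$, then $V(\vq^+)\leq\|\qp^+-\vp\|^2$. Also, $V(\vq^+)=0$ if $Z+D\leq m$. Hence
\[
V(\vq^+)-V(\vq)\leq2\max\{Z-m,0\}\ip{\ve}{\va-\vd}+D^2\ind{Z+D>m}.
\]
For $m\geq m_0=2n\smax^2/\delta$, inequality \eqref{eq:restore-mw} gives $\Eq{\ip{\ve}{\va-\vd}}\leq-\delta/2$ when $Z>m$. By Lemma~\ref{lem:drift},
\[
\delta\,\E{\max\{Z-m,0\}}\leq\E{D^2\ind{Z+D>m}}.
\]
Taking $m=m_0$ shows that $\E{Z}\leq K$. Then $P[Z+D>m]\leq K/m$, so the right side tends to zero as $m\to\infty$, uniformly in $\epsilon$. Thus $Z$ is uniformly integrable.

Now follow the proof of Lemma~\ref{lem:transform}. The identity $\E{L}=\epsilon$ needs only that $X$ is integrable, and it gives $P[L>0]\leq\epsilon/\gamma$. Equation \eqref{eq:cf} still holds, because uniform integrability of $X^2$ makes the Taylor remainder $o(\tau^2)$ uniformly in $\epsilon$. By \eqref{eq:boundary}, the left side of \eqref{eq:error} is at most $K|\theta|\,\E{(1+Z+|X|)\ind{L>0}}$, which tends to zero by uniform integrability. Hence $\epsilon w\Rightarrow\Upsilon$. Since $\epsilon Z\to0$ in mean, the result follows. \qed

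\section{Proof of Proposition \ref{prop:example}}\label{app:example}

Let $s_1=s_2=1$, and define $F=\{(j,0):j\text{ even}\}$ and $G=\{(j,0):j\text{ odd}\}$. The policy routes to queue 1 when $\vq\in F$. Otherwise it uses JSQ, with ties resolved in favor of queue 2.

Large values of $\epsilon$ play no role in the limit. For $\epsilon\geq1/2$ take $a\in\{0,2\}$. The total queue length can then grow only by one and only from an even value, so it stays bounded, and the empty state can be reached from every state.

For $\epsilon<1/2$, let $a$ equal $1$, $2$ and $3$ with probabilities $\frac12$, $\epsilon$ and $\frac12-\epsilon$. Put $w=q_1+q_2$ and $X=a-2$, so that $\E{X}=-\epsilon$ and $\sigma^2=1$. The chosen queue changes by $a-1\geq0$, and the other queue loses a job unless it is empty. Three facts follow. The total unused service is $L=\ind{\vq\in F}$. From $(j,0)\in G$ the chain moves to $(j-1,a-1)$. The set $F\cup G$ is entered only from $(0,1)$, by a move to $(a-1,0)$.

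\paragraph{Positive recurrence.}
The function $w+\epsilon^{-1}\big(2\,\ind{\vq\in F}+\ind{\vq\in G}\big)$ has drift exactly $-\epsilon$ at every state other than $(0,1)$. By Foster's criterion, $(0,1)$ is positive recurrent and is reached from every state. It leads to $(0,0)$, which has a self-loop, so the chain converges to a unique stationary distribution. Lemma~\ref{lem:transform} gives $P[\vq\in F]=\epsilon$.

\paragraph{The limit.}
Let $p_j=P[\vq=(j,0)]$. For $j\geq1$ the balance equations give
\[
p_{2j+1}=\epsilon p_{2j},\qquad p_{2j}\geq\tfrac12p_{2j}+\left(\tfrac12-\epsilon\right)p_{2j-2}+\tfrac12p_{2j+1},
\]
with equality in the second relation when $j\geq2$. With $\rho=1-\epsilon/(1-\epsilon)$, it follows that $p_{2j}=\rho^{j-1}p_2$ for $j\geq1$, and that $p_0\leq p_2/\rho$. So, conditionally on $\vq\in F$, the variable $w/2$ is geometric with parameter $1-\rho$, apart from an atom at zero of mass $O(\epsilon)$. In particular, the conditional law of $\epsilon w$ tends to the exponential law with mean $2$. The right side of \eqref{eq:cf} equals $E[e^{\ii\theta\epsilon w}\mid\vq\in F]+O(\epsilon)$, and therefore
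\[
\E{e^{\ii\theta\epsilon w}}\to\frac{1}{(1-\ii\theta/2)(1-2\ii\theta)} .
\]
The limit of $\epsilon w$ is thus a sum of two independent exponential random variables, with means $\frac12$ and $2$, and it is not exponential.

\paragraph{State Space Collapse.}
Outside $F$, inequality \eqref{eq:jsq} gives \eqref{eq:restore} with $\delta=\frac12$. On $F$ we have $\ip{\qp}{\va-\vd}\leq KZ$. Since $Z\leq w$, inequality \eqref{eq:cubic} shows that the drift of $Z^3$ is at most $K+Kw^2\ind{\vq\in F}-Z^2$. By Lemma~\ref{lem:drift} and the geometric law found above,
\[
\E{Z^2}\leq K+K\epsilon\,E[w^2\mid\vq\in F]=O(1/\epsilon).
\]

\paragraph{Existence of the MGF.}
Let $\tau=\epsilon/4$. Since $|X|\leq1$, we have $\kappa:=1-\E{e^{\tau X}}\geq\tau\epsilon-\tau^2>0$. The drift of $e^{\tau w}$ is at most $e^{\tau}e^{\tau w}\ind{\vq\in F}-\kappa e^{\tau w}$. The first term has finite mean, because $\rho e^{2\tau}\leq e^{-\epsilon/2}<1$. Lemma~\ref{lem:drift} gives $\E{e^{\tau w}}<\infty$. \qed

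\end{document}
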